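# Tight Approximation of Time-Abstract Control for Continuous-Time Markov Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of approximating time-bounded reachability in continuous-time Markov decision processes (CTMDPs) and games when the players see the history of the play but have no clock. Efficient algorithms are known when all exit rates are equal, while the known algorithm for general models is exponential in the number of distinct rates. We show that the value and near-optimal strategies can be computed with precision $\pi$ in time $|\mathcal M|^{O(1)}(1/\pi)^{O(\log 1/\pi)}$, even when the rates and the time bound are written in binary. The exponent $\log 1/\pi$ is optimal under the Exponential Time Hypothesis, already for acyclic CTMDPs whose exit rates differ by one percent. Unconditionally, the same quasi-polynomial amount of memory is necessary and sufficient for $\pi$-optimal strategies. When the precision is written in binary, the problem becomes PSPACE-complete.

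## 1 Introduction

Continuous-time Markov games combine exponentially distributed delays with helpful and hostile non-determinism. Their basic verification question is *time-bounded reachability*: with what probability can one player force the play into a goal region before a deadline $T$? The answer depends on what the players can observe [15]. A *late* scheduler reads an exact clock. A *time-abstract* scheduler sees only the sequence of locations and actions, as a purely event-driven controller does.

For late schedulers, Fearnley, Rabe, Schewe and Zhang [9] asked how the cost of approximating optimal control depends on the precision $\pi$ and on the horizon $\lambda T$, where $\lambda$ is the largest exit rate. Their $\varepsilon$-nets are polynomial in both $1/\pi$ and $\lambda T$, and they improve the exponents by approximating to higher order.

The time-abstract problem is older, but its complexity has remained open. Baier, Hermanns, Katoen and Haverkort [3] solved it efficiently for *uniform* CTMDPs, in which all exit rates are equal. Uniformisation does not extend their result to general models, because the added self-loops give the scheduler information about time. Brázdil, Forejt, Krčál, Křetínský and Kučera [4] handled general games by counting the steps taken at each rate, which is exponential in the number of distinct rates. Rabe and Schewe [17] proved that optimal finite-memory strategies exist. We are not aware of any subexponential algorithm for general models, or of any evidence against a polynomial one.

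**Our contribution.** We prove matching upper and lower bounds, which are compared with earlier work in Table 1.

| Schedulers | Exit rates | Running time | Source |
|---|---|---|---|
| late | arbitrary | $\mathrm{poly}(\lvert\mathcal M\rvert,\lambda T,1/\pi)$ | [9] |
| time-abstract | uniform | $\mathrm{poly}(\lvert\mathcal M\rvert,\lambda T,\log 1/\pi)$ | [3,4] |
| time-abstract | $r$ distinct values | $\mathrm{poly}(\lvert\mathcal M\rvert)\,(\lambda T+\log 1/\pi)^{O(r)}$ | [4] |
| time-abstract | arbitrary | $\mathrm{poly}(\lvert\mathcal M\rvert)\,(1/\pi)^{O(\log 1/\pi)}$ | Theorem 1 |
| time-abstract | in $[1,1.01]$ | not $(\lvert\mathcal M\rvert/\pi)^{o(\log 1/\pi)}$, under ETH | Theorem 2 |

*Table 1. The cost of approximating time-bounded reachability.*

The upper bound removes the exponential dependence on the number of rates, and also the dependence on $\lambda T$. The deadline is not relaxed. The lower bound shows that, under the Exponential Time Hypothesis (ETH), no algorithm is polynomial in $|\mathcal M|$, $\lambda T$ and $1/\pi$. So taking the clock away makes the problem harder, and the guarantees of [9] cannot be matched for the weaker scheduler class. We also prove a tight unconditional bound on memory (Theorem 3), and PSPACE-completeness at high precision (Theorem 4).

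Both bounds have the same source. At precision $2^{-k}$, the distribution of the elapsed time holds about $k^2$ bits beyond its mean and variance. The algorithm maintains these bits. The reduction stores a truth assignment in them, and reads it back using nothing but the deadline.

Several ingredients come from other areas. Covers of size $(1/\varepsilon)^{O(\log 1/\varepsilon)}$ for sums of indicators were obtained by moment matching and Fourier analysis [6,8]. Separating large from small summands goes back to Servedio [18]. De [7] applied both ideas to the non-adaptive stochastic knapsack problem, obtaining time $n^{\tilde O(1/\varepsilon^2)}$ for exponential sizes. Other approximation schemes in that area relax the capacity [10,13], and our treatment of very fast steps resembles the Poisson approximation of [13]. Our reductions use the logarithmic scoring rule [11], in the spirit of rational proofs [2], and games against nature [16].

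## 2 Preliminaries

**Definition 1.** A *Markov game* $\mathcal M=(L,L_r,L_s,\Sigma,\mathbf R,\nu)$ consists of a finite set $L$ of locations, divided between a *reachability* player ($L_r$) and a *safety* player ($L_s$), a finite set $\Sigma$ of actions, rates $\mathbf R:L\times\Sigma\times L\to\mathbb Q_{\ge0}$, and an initial distribution $\nu$. It is a CTMDP if one player owns every location.

The *exit rate* of $a$ at $l$ is $\mathbf R(l,a,L)=\sum_{l'}\mathbf R(l,a,l')$. Only actions with positive exit rate can be played, and every location has one. Such an action takes an exponentially distributed time with mean $\mu(l,a)=1/\mathbf R(l,a,L)$, and then leads to $l'$ with probability $\mathbf P(l,a,l')=\mu(l,a)\mathbf R(l,a,l')$. We fix a goal region $G\subseteq L$ and stop each play when it first enters $G$. We write $n=|L|$, and $|\mathcal M|$ for the binary length of the game together with $T$. Throughout, $\pi\le 1/2$ denotes the precision.

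**Schedulers and Strategies.** A *history* is a sequence $h=l_0a_0l_1\dots l_j$. A *time-abstract strategy* maps each history that ends in a location of its player to a distribution over actions. A pair of strategies induces a distribution over plays. Given the history, its duration is
$$S_h=\sum_{i<j}\mu(l_i,a_i)X_i,$$
where the $X_i$ are independent exponential variables of mean 1. We write $m(h)$ for the mean of $S_h$.

The payoff of a play $\omega$ is $\varphi_T(\omega)=\Pr[S_\omega\le T]$ if $\omega$ reaches $G$, and $0$ otherwise. The *value* is
$$f(T)=\sup_\sigma\inf_\rho\ \mathbb E_{\sigma,\rho}\,\varphi_T ,$$
where $\sigma$ and $\rho$ range over the strategies of the reachability and the safety player. These games are determined, and both players have optimal deterministic strategies [4,17]. A strategy is *$\pi$-optimal* if it guarantees the value up to $\pi$ against every opponent. A *finite-memory* strategy chooses its action from the current location and a memory state, which it updates, possibly at random, after each transition.

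As an example, compare one step of rate 1 with two steps of rate 2. Both histories have mean duration 1. The first is more likely to be over by time $1/2$ (probability $0.39$ against $0.26$), and the second is more likely to be over by time $2$ ($0.86$ against $0.91$). So histories cannot be ranked by a single number, as they can when there is a clock.

**Sums of Delays.** We compare random variables by the Kolmogorov distance $d(A,B)=\sup_x|\Pr[A\le x]-\Pr[B\le x]|$. Adding the same independent variable to both sides does not increase it.

**Lemma 1.** *Let $S=\sum_i\mu_iX_i$ be a non-empty finite sum with mean $m$ and variance $v$. Then $\Pr[S\le x]\le ex/m$ for all $x>0$, and the density of $S$ is at most $1/\sqrt v$.*

## 3 Approximating Optimal Time-Abstract Control

We replace $\mathcal M$ by a finite discrete-time game whose positions record an approximation of the law of $S_h$. Section 3.1 shows that small errors in the elapsed time are harmless. Section 3.2 builds a finite automaton that tracks the law, and Section 3.3 combines the two.

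### 3.1 Moving the Deadline

The payoff of a fixed strategy can rise very sharply with $T$, because a strategy that counts many fast steps can time its arrival almost exactly. The value cannot.

**Lemma 2.** *Let $0<\varepsilon<1$ and $\eta=\varepsilon^3/(48n)$. Then $f((1+\eta)T)\le f(T)+\varepsilon$ for every $T>0$.*

The reachability player saves time by cutting a cycle out of the play. At a random moment he simulates the future in private until it returns to the current location, and then continues as though the simulated steps had happened. The simulation fails only near the last visit to a location, and there are at most $n$ such visits.

### 3.2 Nets of Distributions

For a multiset $A$ of positive reals, let $S_A$ be the sum of independent exponential variables with these means. If $|A|>K$, let $\mu_*$ be the $K$th largest element of $A$. Define $p_j(A)=\sum(\mu/\mu_*)^j$, where the sum is over the elements that remain when the $K$ largest are removed.

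**Lemma 3.** *Let $A$ and $A'$ have more than $K\ge2$ and at most $N$ elements, and the same $K$ largest elements. If $|p_j(A)-p_j(A')|\le\gamma$ for $j=1,\dots,K$, then $d(S_A,S_{A'})\le\gamma+(N+3)\cdot0.9^K$.*

So logarithmically many numbers describe the law. Rounding these numbers after every step would accumulate too much error. We therefore round only at steps that noticeably increase the variance, and collect all other steps in a Gaussian.

**Lemma 4.** *Given an integer $W\ge4$ and $0<\varepsilon\le1/2$, one can construct in time $W^{O(1)}(1/\varepsilon)^{O(\log1/\varepsilon)}$ a deterministic automaton with the following properties. It reads sequences $\mu_1,\mu_2,\dots$ of positive integers with sum at most $W$, and its state records their sum. Each state $q$ carries a random variable $Y_q$, and every sequence leading to $q$ satisfies $d(Y_q,\sum_i\mu_iX_i)\le4\varepsilon$. The distribution function of $Y_q$ can be evaluated up to $\varepsilon$ in time polynomial in $W$ and $1/\varepsilon$.*

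### 3.3 The Finite Game

Scale the rates so that $T=1$, and set
$$\varepsilon=\frac{\pi}{20},\qquad \eta=\frac{\varepsilon^3}{48n},\qquad \tau=\frac{\varepsilon\eta^2}{40},\qquad g=\eta\tau,\qquad W=\Big\lceil\frac{6}{\varepsilon g}\Big\rceil .$$
For $t\in[1/2,2]$ we define a turn-based stochastic game $\mathcal N_t$. Its positions are triples $(l,c,q)$, where $c$ is a counter that starts at $0$ and $q$ is a state of the automaton of Lemma 4. The owner of $l$ chooses an action $a$, and the next location is drawn from $\mathbf P(l,a,\cdot)$. Let $\mu=\mu(l,a)$.

- If $\mu\le\tau$, the step is *fast*. A coin is tossed, and $c$ is incremented with probability $\mu/\tau$.
- Otherwise the step is *slow*, and the automaton reads $\lceil\mu/g\rceil$.

The reachability player loses as soon as $c\tau>t$ or the sum of the inputs exceeds $W$. Otherwise, on entering $G$, he wins with the computed approximation of $\Pr[c\tau+gY_q\le t]$.

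A play of $\mathcal M$, together with its coin tosses, determines a play of $\mathcal N_t$. Let $\psi_t$ be the resulting probability of winning, which is $0$ if $G$ is never reached.

**Lemma 5.** *For every pair of time-abstract strategies, even if they can see the coins,*
$$\mathbb E\varphi_{t-3\eta}-6\varepsilon\ \le\ \mathbb E\psi_t\ \le\ \mathbb E\varphi_{t+\eta}+6\varepsilon .$$

The number of positions does not depend on the rates. Solving $\mathcal N_t$ and applying Lemma 2 gives our upper bound.

**Theorem 1.** *For a Markov game $\mathcal M$ with $n$ locations, one can compute $f(T)$ up to $\pi$, and $\pi$-optimal time-abstract strategies for both players, in time $|\mathcal M|^{O(1)}(1/\pi)^{O(\log1/\pi)}$. The strategies have $n^{O(1)}(1/\pi)^{O(\log1/\pi)}$ memory states.*

For CTMDPs, $\mathcal N_t$ is solved by linear programming. For two players we use the recent polynomial-time algorithm for stochastic games, as stated in [1]. Without that result, backward induction gives the same bounds with an extra factor polynomial in $\lambda T$.

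## 4 Lower Bounds

Fix a rational $\beta\in(0,1/4]$. All exit rates in this section lie in $[1,1+4\beta]$, and constants in $O(\cdot)$ may depend on $\beta$. All locations belong to the reachability player. *Acyclic* means that the only cycles are self-loops at the goal and at a sink $\bot$.

### 4.1 Audited Processes

If the last step of a play has rate $z$, the probability of missing a distant deadline is essentially $e^{-zT}\mathbb Ee^{zS}$, where $S$ is the duration of the earlier steps. So a deadline can measure the moment generating function of the elapsed time. We first package this observation.

Let $z_i=1+\beta i/k$ for $i=0,\dots,k$. An *audited process of order $k$* is a discrete-time MDP that runs for $H=O(k)$ rounds, in which each location belongs to one round. Each action carries a rate in $[1+3\beta,1+4\beta]$, and coefficients $\alpha\in\mathbb R$ and $\gamma_0,\dots,\gamma_k\ge0$. The coefficients are efficiently approximable and have absolute value at most $2^{O(k)}$. If the actions of the first $h$ rounds have rates $r_1,\dots,r_h$, then the *reward* of round $h$ is
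$$\alpha-\sum_{i=0}^k\gamma_i\,\Phi_h(z_i),\qquad\text{where}\quad \Phi_h(z)=\prod_{j\le h}\frac{r_j}{r_j-z},$$
and the coefficients are those of the action played in round $h$.

**Lemma 6.** *Given an audited process of order $k$ and a tolerance $\vartheta\ge2^{-O(k)}$, one can construct, in time polynomial in its size and $k$, an acyclic CTMDP, a time bound $T=O(k)$ and a weight $w\in[2^{-O(k)},1]$ with the following property. The two models have the same schedulers, and under each of them the time-bounded reachability probability is within $w\vartheta$ of $\frac12+w\cdot\mathbb E[\text{total reward}]$.*

### 4.2 Storing an Assignment in the Elapsed Time

Consider a 3-CNF formula with $k^2$ variables and $C=k^{O(1)}$ clauses. Split the variables into $k$ blocks of size $k$. We represent a value $x\in\{0,\dots,2^k-1\}$ of block $j$ by the rate
$$r_j(x)=1+3\beta+\frac\beta k\,\big(j-1+x\,2^{-k-1}\big).$$
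An assignment $(x_1,\dots,x_k)$ is then encoded by the roots of the polynomial
$$F(z)=\prod_{j=1}^k\Big(1-\frac{z}{r_j(x_j)}\Big).$$
Write $F_i=F(z_i)$, so that $\beta^k\le F_i\le1$. Lagrange interpolation gives $F(v)=\sum_ic_i(v)F_i$, with coefficients $c_i(v)$ that do not depend on $F$. Set
$$\Lambda=22^k,\qquad \Delta=\tfrac14(\beta/100)^k,\qquad \kappa=\frac{\Delta^2}{2\Lambda^2}.$$
Let $\zeta$ be the largest power of $1/2$ with $(\Lambda+k+1)\zeta\le\Delta$ and $(k+1)\zeta^2\beta^{-2k}\le\kappa/(4C)$.

The audited process has $2k+3$ rounds. All actions after round $k$ have rate $\bar r=1+4\beta$.

1. **Writing.** Round $j\le k$ has a single location. The scheduler chooses $x_j$, using an action with rate $r_j(x_j)$ and reward $-\sum_i\ln(1-z_i/r_j(x_j))$. Round $k$ leads to a uniformly random clause.
2. **Claiming.** The scheduler names a block $j$ and a value $\tilde x$ for it that satisfies a literal of the clause. The reward is $0$. From now on the location stores $v=r_j(\tilde x)$ and an accumulator, which starts at $0$.
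3. **Reading.** For $i=0,\dots,k$, the scheduler announces some $y_i\in\{\zeta,2\zeta,\dots,1\}$ and receives $1+\ln y_i-y_i/F_i$. The number $c_i(v)y_i$ is rounded to a multiple of $\zeta$ and added to the accumulator.
4. **Accepting.** The last round has reward $\kappa$ if the accumulator lies in $[-\Delta,\Delta]$, and $0$ otherwise.

The reading rewards have the required form, because $\Phi_h(z_i)=(\bar r/(\bar r-z_i))^{h-k}/F_i$ for $h\ge k$. They make it optimal to announce $y_i=F_i$. An honest announcement earns $\ln F_i$, which depends on the assignment, but this is a sum over blocks and the writing rewards cancel it in advance.

No location stores the assignment, so the process has size $2^{O(k)}$. Call the claim *true* if $\tilde x=x_j$.

**Lemma 7.** *The total reward of a play is at most $\kappa$, and it is at most $0$ if the claim is false. If the claim is true and each $y_i$ is $F_i$ rounded up to a multiple of $\zeta$, then the total reward is at least $\kappa(1-\frac1{4C})$.*

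ETH [12] asserts that 3-SAT with $N$ variables cannot be decided in time $2^{o(N)}$.

**Theorem 2.** *Unless ETH fails, no algorithm approximates $f(T)$ up to $\pi$ in time $(|\mathcal M|/\pi)^{o(\log1/\pi)}$. This holds even for acyclic CTMDPs with exit rates in $[1,1+4\beta]$ and $T=O(\log1/\pi)$.*

If the assignment is written at random, the scheduler is forced to remember it.

**Theorem 3.** *For arbitrarily small $\pi$ there is an acyclic CTMDP of size $(1/\pi)^{O(1)}$, with exit rates in $[1,1+4\beta]$ and $T=O(\log1/\pi)$, in which every $\pi$-optimal time-abstract scheduler has $(1/\pi)^{\Omega(\log1/\pi)}$ memory states.*

### 4.3 High Precision

With one variable per block, a literal can be tested by a single linear function of $\Phi_k$. The reading rounds are then unnecessary, and the construction has polynomial size.

**Theorem 4.** *Given a Markov game, a unary upper bound on $\lambda T$, and binary rationals $p$ and $\pi$, it is PSPACE-complete to distinguish $f(T)\ge p+\pi$ from $f(T)\le p-\pi$. Hardness holds for acyclic CTMDPs with exit rates in $[1,1+4\beta]$.*

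## 5 Conclusion

The price of scheduling without a clock is $(1/\pi)^{\Theta(\log1/\pi)}$, in memory unconditionally and in running time under ETH. It is incurred as soon as the exit rates vary by any constant factor greater than one, and it does not grow with the horizon or with the stiffness of the model.

Our bounds are asymptotic. The constants in the exponents are large, and we have not implemented the algorithm. The results concern time-abstract schedulers, and they do not improve the bounds of [9] for late schedulers. Our strategies use random memory updates for fast steps, and we leave open whether deterministic updates achieve the same bound independently of $\lambda T$.

## A Proof of Lemma 1

Markov's inequality gives
$$\Pr[S\le x]\le e\,\mathbb Ee^{-S/x}=e\prod_i(1+\mu_i/x)^{-1}\le ex/m.$$
A convolution of log-concave densities is log-concave, and a log-concave density of variance $1$ is bounded by $1$ [14, Lemma 5.5]. Scaling gives the second claim. ∎

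## B Proof of Lemma 2

We may assume that $T=1$. Let $\delta=\varepsilon^2/(8n)$, so that $\eta=\varepsilon\delta/6$. Let $\sigma$ be an optimal deterministic strategy of the reachability player for the deadline $1+\eta$. Let $\rho$ be an optimal deterministic strategy of the safety player for the deadline $1$.

Let $\omega^\circ$ be a play of $(\sigma,\rho)$, and let $\theta$ be independent of it and uniform on $(0,\varepsilon/2]$. Let $h$ be the shortest prefix of $\omega^\circ$ with $m(h)\ge\theta$. Exactly one of the following holds.

- **(A)** There is no such prefix.
- **(B)** $m(h)>\theta+\delta$.
- **(C)** $m(h)\le\theta+\delta$, and some prefix $h'$ of $\omega^\circ$ with $m(h')\ge m(h)+\delta$ ends in the same location as $h$. We take $h'$ to be the shortest one.
- **(D)** $m(h)\le\theta+\delta$, and there is no such $h'$.

We define a randomised strategy $\sigma'$ to be played against $\rho$. It draws $\theta$ and follows $\sigma$. In cases (A) and (B) it never deviates, and we identify $\omega^\circ$ with the real play. If the play reaches $h$ with $m(h)\le\theta+\delta$, then $\sigma'$ privately samples the rest of $\omega^\circ$. In case (C) it answers each later history $hu$ by $\sigma(h'u)$. In case (D) it continues arbitrarily.

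Let $\omega$ be the real play. Since $\rho$ is optimal, $\mathbb E\varphi_1(\omega)\le f(1)$.

Define a virtual play $\tilde\omega$ as follows. In case (C), if $\omega=hu$, then $\tilde\omega=h'u$. In all other cases $\tilde\omega=\omega^\circ$. For fixed $\theta$, both $h$ and $h'$ can be recognised when they are reached. So $\tilde\omega$ is distributed as a play of $\sigma$ against the strategy that follows $\rho$ until $h'$, and answers $h'u$ by $\rho(hu)$. Hence $\mathbb E\varphi_{1+\eta}(\tilde\omega)\ge f(1+\eta)$.

It remains to bound the loss $\varphi_{1+\eta}(\tilde\omega)-\varphi_1(\omega)$. We may assume that $\tilde\omega$ reaches $G$, since otherwise there is no loss.

- In case (A), $\omega=\tilde\omega$ has mean duration less than $\varepsilon/2$. The loss is at most $\Pr[S_\omega>1]\le\varepsilon/2$.
- In case (B), $\omega=\tilde\omega$ contains a step of mean greater than $\delta$. By Lemma 1, the loss is at most $\eta/\delta\le\varepsilon/2$.
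- In case (C), $S_{\tilde\omega}=S_\omega+S'$, where $S'$ is the duration of the skipped steps and has mean at least $\delta$. By Lemma 1, the loss is at most $\Pr[S'<\eta]\le e\eta/\delta\le\varepsilon/2$.

For case (D), fix a play $\omega^\circ$ that reaches $G$. For each location $l$ that it visits, let $t_l$ be the mean duration of its longest prefix ending in $l$. If (D) holds and $h$ ends in $l$, then $t_l-\delta<m(h)\le t_l$, and so $\theta\in(t_l-2\delta,t_l]$. Thus (D) has probability at most $2n\delta/(\varepsilon/2)=\varepsilon/2$.

The expected loss is therefore at most $\varepsilon$. ∎

## C Proof of Lemma 3

Scale so that $\mu_*=1$. Let $E(\xi)$ be the absolute difference of the two characteristic functions. The inversion formula gives $d(S_A,S_{A'})\le\int_0^\infty E(\xi)\,d\xi/\xi$.

A summand of mean $\mu$ contributes the factor $(1-\mathrm i\mu\xi)^{-1}$. The $K$ largest elements therefore contribute a common factor of modulus at most $(1+\xi^2)^{-K/2}$.

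For $\xi\le1/2$, the remaining factors of $A$ have product $\exp\big(\sum_{j\ge1}p_j(A)(\mathrm i\xi)^j/j\big)$, and likewise for $A'$. Both exponents have non-positive real part, and the exponential function is 1-Lipschitz on that half-plane. Since $0\le p_j\le N$, we get
$$E(\xi)\le\gamma\sum_{j\le K}\xi^j+N\sum_{j>K}\xi^j\le2\xi\,(\gamma+N2^{-K}).$$
This range contributes at most $\gamma+N2^{-K}$ to the integral.

For $\xi\ge1/2$ we have $E(\xi)\le2(4/5)^{(K-2)/2}(1+\xi^2)^{-1}$. Since $\int_{1/2}^\infty\frac{d\xi}{\xi(1+\xi^2)}=\frac12\ln5<1$, this range contributes at most $3\cdot0.9^K$. ∎

## D Proof of Lemma 4

Let $\delta=\varepsilon^2/9$ and $v_i=\mu_1^2+\dots+\mu_i^2$. Call the $i$th input *small* if $\mu_i^2\le\delta^2v_i$, and *large* otherwise. The first input is large. Every later large input multiplies $v_i$ by at least $1+\delta^2$, and $v_i\le W^2$. So there are at most $N=\lceil1+4\delta^{-2}\ln W\rceil$ large inputs.

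The automaton stores exactly the sum and the sum of squares $v$ of all inputs, and the sum $m_s$ and the sum of squares $v_s$ of the small inputs. These take $W^{O(1)}$ values.

**Small inputs.** We replace their total duration $S_s$ by an independent Gaussian $Z$ with mean $m_s$ and variance $v_s$.

Suppose first that $v_s\ge\delta v$. The Berry–Esseen theorem [19] bounds $d(S_s,Z)$ by the sum of the third absolute central moments divided by $v_s^{3/2}$. As $\mathbb E|X_i-1|^3\le3$ and each small input is at most $\delta\sqrt v$, this is at most $3\delta\sqrt{v/v_s}\le3\sqrt\delta=\varepsilon$.

Suppose instead that $v_s<\delta v$. By Lemma 1, the total duration of the large inputs has density at most $\sqrt{2/v}$. The replacement then changes the distribution function of the whole sum by at most
$$\sqrt{2/v}\;\mathbb E|S_s-Z|\le2\sqrt{2v_s/v}\le\varepsilon.$$

**Large inputs.** Let $\gamma=\varepsilon/N$, and let $K\ge2$ be least with $(N+3)\cdot0.9^K\le\gamma$. Round each large input up to a power of $1+\gamma$. There are $\Gamma=O(\gamma^{-1}\log W)$ such powers. Each rounding costs at most $\gamma$ in Kolmogorov distance, because $e^{-u}-e^{-(1+\gamma)u}\le\gamma ue^{-u}\le\gamma$.

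The *signature* of a multiset $A$ of at most $N$ rounded inputs consists of

- its cardinality,
- its $K$ largest elements, or all of them if $|A|\le K$, and
- if $|A|>K$, the integers $\lfloor p_j(A)/\gamma\rfloor$ for $j\le K$.

By Lemma 3, multisets with the same signature are at distance at most $2\gamma$.

The automaton stores one representative multiset $A$, which is initially empty. On a large input it adds the rounded input to $A$, and replaces the result by the representative of its signature. We find the representatives by breadth-first search, keeping the first multiset met for each signature. Each large input adds at most $3\gamma$ to the error, so together they add at most $3\varepsilon$. Thus $Y_q=Z+S_A$ has error at most $4\varepsilon$.

**Cost.** The number of signatures is at most $(N+1)(\Gamma+1)^K(N/\gamma+1)^K=2^{O(K^2)}$. Since $K=O(\log\frac1\varepsilon+\log\log W)$, we have $K^2=O(\log^2\frac1\varepsilon+\log W)$, which gives the claimed bound.

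For the empty input, $Y_q=0$. Otherwise $Y_q$ has density at most $1$, and is a sum of at most $N+1$ independent variables. Truncating their tails, discretising them on a grid of width $\Theta(\varepsilon/N)$ and convolving evaluates its distribution function up to $\varepsilon$. ∎

## E Proof of Lemma 5

Consider a play of $\mathcal M$ that reaches $G$. Let $U$ be the total duration of its fast steps, and let $V=c\tau$, where $c$ counts all successful coin tosses. Let $S'=\sum\mu_iX_i$ and $\hat S=\sum g\lceil\mu_i/g\rceil X_i$, where both sums are over the slow steps. As $g=\eta\tau$, we have $S'\le\hat S\le(1+\eta)S'$.

Let $\chi$ be the probability that $V+\hat S\le t$, given the play and the coins. For plays that miss $G$, let $\chi=0$.

We claim that $|\psi_t-\chi|\le5\varepsilon$ always holds. If $V>t$, both numbers are $0$. If the inputs sum to more than $W$, then $\psi_t=0$, and Lemma 1 gives $\chi\le2e/(gW)\le\varepsilon$. In the remaining case the claim follows from Lemma 4.

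Now reveal the actions, successors, coins and delays step by step. Let $U_j$, $V_j$ and $m_j$ be the duration, the scaled counter and the total mean of the fast steps among the first $j$ steps. Both $U_j-m_j$ and $V_j-m_j$ are martingales, and a fast step of mean $\mu$ adds at most $\tau\mu$ to their conditional variance. Stop when $G$ is reached or $m_j\ge4$. Each stopped martingale has variance at most $5\tau$. By Doob's maximal inequality, both stay in $[-\eta/2,\eta/2]$ except with probability $40\tau/\eta^2=\varepsilon$.

Outside this exceptional event, a play that reaches $G$ satisfies either $|U-V|\le\eta$ or $U,V\ge3$. Since $t\le2$, in both cases
$$U+S'\le t-3\eta\ \Longrightarrow\ V+\hat S\le t\ \Longrightarrow\ U+S'\le t+\eta .$$
The true duration of the play is $U+S'$. Hence $\mathbb E\varphi_{t-3\eta}-\varepsilon\le\mathbb E\chi\le\mathbb E\varphi_{t+\eta}+\varepsilon$, and the lemma follows. ∎

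## F Proof of Theorem 1

Let $\mathrm{val}(t)$ be the value of $\mathcal N_t$. Each player can use an optimal strategy of $\mathcal M$ and ignore the coins. An opponent who looks at the coins is merely playing a randomised time-abstract strategy. So Lemma 5 gives
$$f(t-3\eta)-6\varepsilon\le\mathrm{val}(t)\le f(t+\eta)+6\varepsilon .$$
For $j\le4$ we have $(1+\eta)^j\ge1+j\eta$ and $(1-j\eta)(1+\eta)^{2j}\ge1$. Lemma 2 then yields $f(1+j\eta)\le f(1)+j\varepsilon$ and $f(1-j\eta)\ge f(1)-2j\varepsilon$. In particular $|\mathrm{val}(1)-f(1)|\le12\varepsilon\le\pi$.

The reachability player uses an optimal positional strategy of $\mathcal N_{1-\eta}$. He keeps $(c,q)$ in memory, tosses the coins himself, and plays arbitrarily once that game is lost. By Lemma 5, he guarantees
$$\mathbb E\varphi_1\ge\mathrm{val}(1-\eta)-6\varepsilon\ge f(1-4\eta)-12\varepsilon\ge f(1)-20\varepsilon .$$
The safety player does the same with $\mathcal N_{1+3\eta}$, and guarantees $\mathbb E\varphi_1\le f(1+4\eta)+12\varepsilon\le f(1)+16\varepsilon$. Both strategies are $\pi$-optimal. Since $W$ and $1/\tau$ are polynomial in $n/\pi$, Lemma 4 gives the claimed bounds on the memory and on the size of $\mathcal N_t$.

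It remains to solve $\mathcal N_t$. With one player, this is a linear program. With two players, Theorem 1.1 of [1] approximates the reachability values of a rational stochastic game up to $2^{-a}$, deterministically and in time polynomial in $a$ and the size of the game. Turn-based games have optimal positional strategies and rational values of polynomial length [5], so this determines the values exactly. We obtain an optimal strategy for a player by deleting that player's actions one at a time, as long as no value changes.

Alternatively, a play with more than $J=O(\lambda T+\log1/\varepsilon)$ steps ends by time $2T$ with probability at most $\varepsilon$, by the Poisson tail bound. So the proof of Lemma 5 still applies, with one more $\varepsilon$ of error, when $\mathcal N_t$ is stopped after $J$ steps. After a constant rescaling of $\varepsilon$, the truncated game can be solved by backward induction. ∎

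## G Proof of Lemma 6

Let $B\ge1$ bound the absolute values of the coefficients. For an integer $T$ fixed below, choose a power of two $u$ with
$$\tfrac1{16}\le uB(k+2)e^{(1+\beta)T}\le\tfrac14 ,$$
and let $w=u/H$.

Add a goal $G$, a sink $\bot$, and test locations $t_0,\dots,t_k$, where $t_i$ moves to $G$ at rate $z_i$. The goal and the sink have self-loops of rate 1. Every action of the process keeps its rate as its exit rate. In round $h$, with probability $1/(H-h+1)$, its successor is replaced by the outcome of the following lottery:

- $t_i$ with probability $q_i=u\gamma_ie^{z_iT}$;
- $G$ with probability $\frac12+u\alpha-\sum_iq_i$;
- $\bot$ with probability $\frac12-u\alpha$.

These are valid probabilities by the choice of $u$. The round in which the lottery takes place is uniform on $\{1,\dots,H\}$ and independent of the underlying play. No decisions are made after it.

Suppose that the lottery takes place in round $h$. Let $S$ be the duration of the first $h$ rounds, so that $\mathbb Ee^{zS}=\Phi_h(z)$ for $z\le1+2\beta$. If $Y$ is exponential with rate $z_i$, then
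$$\Pr[S+Y>T]=\mathbb E\min\{1,e^{z_i(S-T)}\}=e^{-z_iT}\Phi_h(z_i)-\mathbb E\big(e^{z_i(S-T)}-1\big)^+ .$$
Both the last expectation and $\Pr[S>T]$ are at most
$$\mathbb Ee^{(1+2\beta)(S-T)}\le e^{-(1+2\beta)T}(2/\beta)^H=:\mathrm{err}.$$
So the goal is reached in time with a probability within $\mathrm{err}$ of
$$\tfrac12+u\Big(\alpha-\sum_i\gamma_i\Phi_h(z_i)\Big).$$
Averaging over $h$ gives $\frac12+w\cdot\mathbb E[\text{total reward}]$, up to $\mathrm{err}$.

Finally, $\mathrm{err}/w\le16HB(k+2)(2/\beta)^He^{-\beta T}$, which is at most $\vartheta/2$ for some $T=O(k)$. We round each lottery to rational probabilities of $O(k)$ bits, which costs at most another $w\vartheta/2$. ∎

## H Proof of Lemma 7

We begin with two estimates. For $v\in[1,1+4\beta]$, the Lagrange coefficients satisfy
$$\sum_{i=0}^k|c_i(v)|\le\sum_{i=0}^k\frac{(4\beta)^k}{(\beta/k)^k\,i!\,(k-i)!}=\frac{(8k)^k}{k!}\le\Lambda. \tag{1}$$

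If the claim is true, then $F(v)=0$. If it is false, then $v=r_j(\tilde x)$ is at distance at least $\frac\beta{2k}2^{-k}$ from $r_j(x_j)$. For $j'\ne j$ it is at distance at least $\frac\beta{2k}|j-j'|$ from $r_{j'}(x_{j'})$. All rates are at most $2$, and $(j-1)!\,(k-j)!\ge(k-1)!/2^{k-1}\ge(k/(4e))^k$. Therefore
$$|F(v)|\ge\Big(\frac\beta{8k}\Big)^k(j-1)!\,(k-j)!\ge\Big(\frac\beta{32e}\Big)^k\ge4\Delta. \tag{2}$$

The writing rewards sum to $-\sum_i\ln F_i$. With $D(s)=s-1-\ln s\ge0$, the total reward is therefore
$$\kappa\cdot[\text{accepted}]-\sum_{i=0}^kD(y_i/F_i).$$
This is at most $\kappa$, and at most $0$ if the play is not accepted.

Suppose that a false claim is accepted. Then $|\sum_ic_i(v)y_i|\le\Delta+(k+1)\zeta\le2\Delta$. By (1) and (2), some $i$ has $|y_i-F_i|\ge2\Delta/\Lambda$. As $F_i\le1$, also $|y_i/F_i-1|\ge2\Delta/\Lambda$. The function $D$ has its minimum at $1$, satisfies $D''\ge1/4$ on $(0,2]$, and increases beyond $2$. Hence $D(y_i/F_i)\ge(2\Delta/\Lambda)^2/8=\kappa$, and the total reward is at most $0$.

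Suppose that the claim is true and $F_i\le y_i\le F_i+\zeta$ for all $i$. By (1), the accumulator has absolute value at most $(\Lambda+k+1)\zeta\le\Delta$, so the play is accepted. Since $D(1+s)\le s^2$ for $s\ge0$, we also have
$$\sum_iD(y_i/F_i)\le(k+1)\zeta^2\beta^{-2k}\le\kappa/(4C).\qquad∎$$

## I Proof of Theorem 2

Given a 3-CNF formula with $N$ variables, remove duplicate clauses, let $k=\lceil\sqrt N\rceil$, and build the process of Section 4.2. By (1), the accumulator takes $2^{O(k)}$ values. So the construction takes time $2^{O(k)}$.

If the formula is satisfiable, the scheduler writes a satisfying assignment and plays honestly. By Lemma 7, this earns at least $\kappa(1-\frac1{4C})$. If it is unsatisfiable, the written assignment falsifies the random clause with probability at least $1/C$, and every claim is then false. So no scheduler earns more than $\kappa(1-\frac1C)$ in expectation.

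Apply Lemma 6 with $\vartheta=\kappa/(8C)$. The values of the CTMDP in the two cases are separated by a known interval of length $w\kappa/(2C)$. An approximation with precision $\pi=w\kappa/(8C)=2^{-\Theta(k)}$ therefore decides satisfiability. An algorithm with running time $(|\mathcal M|/\pi)^{o(\log1/\pi)}$ would do so in time $2^{o(k^2)}=2^{o(N)}$. ∎

## J Proof of Theorem 3

We use the process of Section 4.2, with $C=4$ in the definition of $\zeta$, and make two changes.

- Each $x_j$ is drawn uniformly at random on entering round $j$. That round now has locations $(j,x_j)$, each with a single action.
- Round $k$ leads to a uniformly random block $j$ instead of a clause. The scheduler may claim any value for that block.

Lemma 7 still holds, so honest play earns at least $15\kappa/16$. Apply Lemma 6 with $\vartheta=\kappa/32$, and let $\pi=w\kappa/16=2^{-\Theta(k)}$. A $\pi$-optimal scheduler has expected reward at least $15\kappa/16-2\vartheta-\kappa/16>3\kappa/4$. By Lemma 7, its claim is true with probability at least $3/4$.

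Let $Z$ consist of the memory state and the location in round $k$ of the audited process. The claim is a randomised function of $Z$ and $j$, and $j$ is independent of $(x_1,\dots,x_k,Z)$. Let $e_j$ be the probability of a false claim about block $j$, so that $\sum_je_j\le k/4$.

By Fano's inequality, the conditional entropy of $x_j$ given $Z$ is at most $1+e_jk$ bits. The conditional entropy of $(x_1,\dots,x_k)$ given $Z$ is thus at most $k+k^2/4$, while its entropy is $k^2$. The location accounts for at most $k$ bits of $Z$. So there are at least $2^{3k^2/4-2k}$ memory states. ∎

## K Proof of Theorem 4

**Membership.** By the Poisson tail bound, stopping the game after $O(\lambda T+\log1/\pi)$ steps changes its value by at most $\pi/2$. The resulting game tree has polynomial depth and can be evaluated depth-first. The payoff at a leaf is an entry of $e^{QT}$, where $Q$ is the generator of a chain with $\|QT\|_\infty\le2\lambda T$. Its Taylor series gives polynomially many bits in polynomial time.

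**Hardness.** Take a quantified 3-CNF formula with $k$ variables and $C=k^{O(1)}$ clauses. We build an audited process with $k+1$ rounds.

In round $j\le k$, the $j$th variable receives a value $b\in\{0,1\}$, using an action of rate
$$r_j(b)=1+3\beta+\frac\beta k\Big(j-1+\frac b2\Big).$$
The scheduler chooses $b$ for an existential variable. For a universal variable, $b$ is drawn uniformly on entering the round. In round $k+1$ a uniformly random clause is presented, and the scheduler picks one of its literals, using an action of rate $\bar r$.

Let $\Psi(z)=\prod(1-z/r)$, where the product is over all $2k$ rates $r_j(b)$. Then $\bar F=\Psi\Phi_k$ is the same product over the $k$ *unused* rates, and so is a polynomial of degree $k$.

Suppose that the chosen literal is falsified by giving variable $j$ the value $b$, and let $v=r_j(b)$. If the literal is true, then $v$ is unused and $\bar F(v)=0$. If it is false, then exactly $j-1+b$ unused rates lie below $v$, and the estimate (2) applies to $\bar F$. Hence
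$$\ell=(-1)^{j+b}\bar F(v)=\sum_ie_i\,\Phi_k(z_i),\qquad\text{where}\quad e_i=(-1)^{j+b}c_i(v)\Psi(z_i),$$
equals $0$ for a true literal and is at most $-4\Delta$ for a false one. By (1), $|e_i|\le\Lambda$.

We now make $\ell$ the total reward. Some $e_i$ are positive, so this needs a correction. Let $a_{j,i}(b)=r_j(b)/(r_j(b)-z_i)$, which is largest for $b=0$, and define
$$\Pi_{j,i}=\Phi_j(z_i)\prod_{j'>j}a_{j',i}(0).$$
Then $\Pi_{0,i}$ is a constant and $\Pi_{k,i}=\Phi_k(z_i)$. If variable $j$ receives the value $b$, then
$$\Pi_{j-1,i}-\Pi_{j,i}=\Big(\frac{a_{j,i}(0)}{a_{j,i}(b)}-1\Big)\Pi_{j,i},$$
which is a non-negative multiple of $\Phi_j(z_i)$ with a coefficient known in round $j$.

Give round $j\le k$ the reward $-\Lambda\sum_i(\Pi_{j-1,i}-\Pi_{j,i})$. Give round $k+1$ the reward
$$\Lambda\sum_i\Pi_{0,i}-\sum_i(\Lambda-e_i)\,\Phi_k(z_i).$$
Since $\Phi_k(z_i)$ is a fixed positive multiple of $\Phi_{k+1}(z_i)$, all these rewards have the required form, with coefficients at most $2^{O(k)}$. Their sum telescopes to $\ell$.

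If the formula is true, the optimal expected reward is $0$. If it is false, every scheduler picks a false literal with probability at least $2^{-k}/C$, so the optimum is at most $-4\Delta2^{-k}/C$. The process has polynomial size. Lemma 6 with $\vartheta=\Delta2^{-k}/C$ gives a CTMDP with $T=O(k)$, whose value is at least $\frac12-w\vartheta$ in the first case and at most $\frac12-3w\vartheta$ in the second. We take $p=\frac12-2w\vartheta$ and $\pi=w\vartheta$. ∎
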